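\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\journal{ }

\begin{document}
\begin{frontmatter}
\title{Exact and adaptive minimax estimation of density level sets under rolling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the minimax rates for reconstructing level sets that satisfy a rolling condition, when the density has H\"older smoothness $p\geq0$ near their boundaries and $d\geq2$. Put $1/\rho=2+1/\max\{p,1\}+(d-1)/\max\{p,2\}$. The rate is $(\log n/n)^{\rho}$ in Hausdorff distance and $n^{-\rho}$ in measure. A single $r$-convex estimator attains both, for every $p$ and uniformly on the level. For $p>2$ it also recovers the largest radius of convexity at the minimax rate. The estimator needs one bound on the geometry. This bound can be selected from the data without affecting the almost sure rates, but in general it cannot be dispensed with in the uniform risk bounds.
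\end{abstract}
\begin{keyword}
Density level sets \sep $r$-convexity \sep minimax rates \sep adaptation
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\mathcal X_n=\{X_1,\dots,X_n\}$ be an i.i.d.\ sample from a density $f$ on $\R^d$, $d\geq2$. We wish to recover the sets
$$G(t)=\{x\in\R^d:f(x)\geq t\},\qquad t\in[l,u],$$
where $0<l\leq u$. Their connected components are the population clusters of \cite{har}, and their complements serve to detect outliers. Often a probability content $1-\tau$ is prescribed instead of a level. The target is then $L(\tau)=G(f_\tau)$, with $f_\tau=\sup\{t:\PP(f(X_1)\geq t)\geq1-\tau\}$. Errors are measured by the Hausdorff distance $d_H$ and by $d_\mu(A,A')=\mu(A\triangle A')$, where $\mu$ is Lebesgue measure. Earlier methods fall into three groups.

\emph{Plug-in methods} threshold a density estimator and exploit the smoothness $p$ of $f$. When the gradient does not vanish, sup-norm bounds give the Hausdorff rate $(\log n/n)^{p/(2p+d)}$ \cite{cgr}, also for unknown $p$ if an adaptive density estimator is used \cite{gn}. The rate $n^{-p/(2p+d)}$ in measure is obtained in \cite{rv} for a fixed level and known $p$. Bandwidth selection is studied in \cite{dw,qiao}. The histogram rule of \cite{ssn} adapts to the steepness of $f$ at the level and is nearly optimal for Lipschitz boundaries.

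\emph{Excess mass methods} \cite{pol} exploit the shape of the set instead. Suppose that $G(t)$ is star-shaped with a twice differentiable boundary and that $f$ leaves the level $t$ linearly. Then the rates of Tsybakov \cite{tsy} have exponent $2/(d+5)$.

\emph{Hybrid methods} use both kinds of information, see \cite{wal} and, on manifolds, \cite{bcr,cfm}. Write $B_r(x)$ and $B_r[x]$ for open and closed balls. The $r$-convex hull $C_r(A)$ is the complement of the union of all open balls of radius $r$ that miss $A$. The set $A$ is $r$-convex if $C_r(A)=A$. We put
$$r_0(A)=\sup\{r>0:C_r(A)=A\},\qquad r_0(t)=r_0(G(t)),\qquad 1/\infty=0.$$
Rodr\'iguez-Casal and Saavedra-Nieves \cite{rs} (see also \cite{rs2}) build an estimator $\hat r_0(t)$ of $r_0(t)$. They then take the hull, of radius $\nu\hat r_0(t)$ with $\nu<1$, of the sample points at which a kernel estimator exceeds $t$ by an offset. Their Theorem 3.2 bounds both distances, almost surely and uniformly in $t$, by
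\begin{equation}\label{old}
O\left(\max\left\{\left(\frac{\log n}{n}\right)^{p/(2p+d)},\left(\frac{\log n}{n}\right)^{2/(d+1)}\right\}\right).
\end{equation}
It requires nonconvex level sets, a density of class $C^p$ with a nonvanishing Lipschitz gradient, and a bandwidth and an offset tuned to $p$. No rate is given there for $\hat r_0(t)$.

This paper replaces \eqref{old} by the exact rates. They are $(\log n/n)^\rho$ for $d_H$ and $n^{-\rho}$ for $d_\mu$, where
\begin{equation}\label{rho}
\rho=\Big(2+\frac1{p\vee1}+\frac{d-1}{p\vee2}\Big)^{-1}=
\begin{cases}
2/(d+5),&0\leq p\leq1,\\
2p/(p(d+3)+2),&1\leq p\leq2,\\
p/(2p+d),&p\geq2.
\end{cases}
\end{equation}
The Lipschitz gradient is replaced by the rolling condition that it implies, and convex sets are allowed. One estimator attains both rates for all $p$.

As noted above, the two outer exponents in \eqref{rho} occur in earlier work, and so does the Hausdorff bound for $p\geq2$. To our knowledge the following are new:
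\begin{itemize}
\item the range $1<p<2$, where shape and smoothness together give a faster rate than either gives alone;
\item the absence of any logarithm in $d_\mu$, although $p$ is unknown and the error is maximized over the levels;
\item the minimax rate for $r_0(t)$. The related problem of the reach of a sampled manifold is solved, up to logarithms, in \cite{abl}.
\end{itemize}

The construction combines known ideas. Choosing the simplest function in a multiscale confidence set is done in \cite{nem,dk}. Comparing empirical and candidate probabilities over a finite class of sets goes back to \cite{yat}. Pooling cells to avoid a logarithm is the principle of block thresholding \cite{hkp}, and cells that follow a boundary are classical in image reconstruction \cite{kt}.

Section \ref{s2} gives the assumptions and the estimator. Section \ref{s3} contains the upper and lower bounds. Section \ref{s4} deals with the choice of the geometric constant, and Section \ref{s5} with what remains open. Proofs are in Section \ref{s6}. Appendix A lists the published results we use and Appendix B proves two geometric lemmas.

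\section{Selection of the estimator and of its shape parameter}\label{s2}

A nonempty compact set $A$ is called \emph{$r$-regular} if each $b\in\partial A$ has a unit vector $\nu_A(b)$ such that
$$B_r(b-r\nu_A(b))\subset A,\qquad B_r(b+r\nu_A(b))\cap A=\emptyset.$$
This is the inside and outside rolling condition of \cite{wal,rs}. Let $s_A(x)=d(x,A^c)-d(x,A)$ be the signed distance. For an integer $K\geq1$, the class $\cS(K)$ consists of the densities that satisfy the following assumption.

\begin{description}
\item[S.]\begin{enumerate}
\item $f\leq K$ almost everywhere.
\item For each $t\in[l,u]$ there is a $(1/K)$-regular set $G_f(t)\subset B_K[0]$ whose signed distance $s$ satisfies, almost everywhere,
\begin{equation}\label{margin}
\operatorname{sgn}(s(x))\,(f(x)-t)\geq K^{-1}\min\{|s(x)|,K^{-1}\}.
\end{equation}
\end{enumerate}
\end{description}
The set $G_f(t)$ is the only regular set that equals $\{f\geq t\}$ up to a null set, and we identify it with $G(t)$. It decreases with $t$. The classes $\cS(K)$ increase with $K$.

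Smoothness is needed only near the boundaries. For $q>0$ and a ball $B$, let $\|f\|_{C^q(B)}$ be the maximum of the sup norms of the partial derivatives of order at most $j=\lceil q\rceil-1$ and of the $(q-j)$-H\"older constants of those of order $j$. It is infinite if $f$ has no such version on $B$. For $\lambda\leq1/2$ put
$$\|f\|_{q,\lambda}=1\vee\sup\{\|f\|_{C^q(B_\lambda(b))}:t\in[l,u],\ b\in\partial G_f(t)\}.$$
By the mean value theorem, $\|f\|_{q',\lambda}\leq\sqrt d\,\|f\|_{q,\lambda}$ for $q'\leq q$. For $p>0$ and $\Lambda\geq2$ define
$$\cF_p(K,\Lambda)=\{f\in\cS(K):\|f\|_{p,1/\Lambda}\leq\Lambda\},\qquad \cF_0(K,\Lambda)=\cS(K).$$

Assumption (A) of \cite{rs} asks that $f$ be bounded, and of class $C^p$ with a Lipschitz gradient bounded away from zero on a bounded neighbourhood of the band $\{l-\zeta\leq f\leq u+\zeta\}$. With compact level sets, it implies that $f\in\cF_{p\vee2}(K,\Lambda)$ for some $K$ and $\Lambda$. Indeed, regularity is Theorem 2 of \cite{wal}, and \eqref{margin} follows by moving along the gradient flow to the level $t$.

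Next we define the test sets. A \emph{frame} is one of the $2d$ choices of a signed coordinate $z$, so that $x=(y,z)\in\R^{d-1}\times\R$. Let $R\subset\R^{d-1}$ be a dyadic cube of side at most one and $M$ a positive integer. Let $\Gamma(R,M)$ be the set of functions $\gamma$ on $R$ for which $|\gamma|$, $|\nabla\gamma|$ and the Lipschitz constant of $\nabla\gamma$ are at most $M$. Fix a smallest $w^2$-net $\mathcal N(R,M,w)\subset\Gamma(R,M)$ for the sup norm.

\begin{definition}\label{tests}
Let $n\geq3$. An index $\iota$ consists of a frame, a dyadic cube $R\subset[-n,n]^{d-1}$, an integer $1\leq M\leq n$, and powers of two $w,h\in[1/n,1]$ with $w\leq\operatorname{side}(R)\leq1$. The \emph{cells} of $\gamma\in\mathcal N(R,M,w)$ are
$$T(\gamma,Q,i)=\{(y,z):y\in Q,\ ih\leq z-\gamma(y)<(i+1)h\},\qquad -M\leq i<M,$$
where $Q\subset R$ is a dyadic cube of side $w$. Let $\cA_\iota$ be the family of all unions of cells of a common $\gamma$, and let $V_\iota=2Mh\operatorname{side}(R)^{d-1}$.

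Each dyadic cube in $[-n,n]^d$ with side in $[1/n,1]$ is an additional index. For such an index, $\cA_\iota$ contains only that cube and $V_\iota$ is its volume.
\end{definition}

The number $I_n$ of indices is at most polynomial in $n$. Let $\PP_n$ be the empirical measure, and put
$$H_\iota=\log(2n^2I_n|\cA_\iota|),\qquad \sigma_\iota=\sqrt{2KV_\iota H_\iota/n}+H_\iota/n,$$
$$\cC_n(K)=\Big\{g\in\cS(K):\Big|\int_Ag-\PP_n(A)\Big|\leq\sigma_\iota\ \text{ for all $\iota$ and all $A\in\cA_\iota$}\Big\}.$$

\begin{definition}\label{est}
With $\lambda_n=1/(2\log n)$, let
$$J_n(g)=\inf_{q>1}\ n^{1/(2q+d)}\,\|g\|_{q,\lambda_n}\in[1,\infty].$$
Choose $\hat f\in\cC_n(K)$ such that $J_n(\hat f)\leq2\inf_{\cC_n(K)}J_n$. If $\cC_n(K)$ is empty, let $\hat f$ be a fixed element of $\cS(K)$. The estimators are
$$\hat G(t)=G_{\hat f}(t),\qquad \hat r(t)=r_0(\hat G(t)).$$
\end{definition}

The set $\cC_n(K)$ depends on the data through finitely many counts. We fix one choice of $\hat f$ for each value of these counts, so that $\hat f$ is measurable. The sets $\hat G(t)$ are nested. By Lemma \ref{B1}, $\hat r(t)\geq1/K$ and $\hat G(t)$ is $\hat r(t)$-convex (convex if $\hat r(t)=\infty$). No shrinking factor $\nu$ is involved.

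\begin{proposition}\label{cover}
If $f\in\cS(K)$, then $\PP(f\in\cC_n(K))\geq1-n^{-2}$.
\end{proposition}

\begin{proposition}\label{crude}
For every $\eta>0$ there is $n_0=n_0(\eta,K,d)$ such that, if $n\geq n_0$ and $f,g\in\cC_n(K)$, then $\|s_{G_f(t)}-s_{G_g(t)}\|_\infty\leq2\eta$ for all $t\in[l,u]$.
\end{proposition}

\section{Consistency results}\label{s3}

From now on $\rho$ is given by \eqref{rho}. Unless stated otherwise, the positive constants $c$ and $C$, and the meaning of ``$n$ large'', depend only on $d,l,u,p,K,\Lambda$.

\subsection{Convergence rate for the shape parameter}

\begin{theorem}\label{radius}
Let $p>2$ and $f\in\cF_p(K,\Lambda)$. For $n$ large, with probability at least $1-n^{-2}$,
$$\sup_{t\in[l,u]}\Big|\frac1{\hat r(t)}-\frac1{r_0(t)}\Big|\leq C\Big(\frac{\log n}{n}\Big)^{(p-2)/(2p+d)}.$$
\end{theorem}

Working with reciprocals covers convex level sets. On any set of levels where $r_0(t)$ is bounded, the same rate follows for $|\hat r(t)-r_0(t)|$.

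\subsection{Convergence rates for the level sets}

\begin{theorem}\label{main}
Let $p\geq0$ and $f\in\cF_p(K,\Lambda)$. For $n$ large, with probability at least $1-n^{-2}$,
$$\sup_{t\in[l,u]}d_H(\hat G(t),G(t))\leq C\Big(\frac{\log n}{n}\Big)^{\rho},\qquad
\sup_{t\in[l,u]}d_\mu(\hat G(t),G(t))\leq Cn^{-\rho}.$$
\end{theorem}

By the Borel--Cantelli lemma, the bounds in both theorems hold eventually, almost surely. Since the losses are bounded, they also hold in expectation, uniformly over $\cF_p(K,\Lambda)$. The estimator uses neither $p$ nor $\Lambda$, and there is no upper limit on $p$.

Under assumption (A) of \cite{rs}, Theorem \ref{main} applies with $p\vee2$ in place of $p$. It removes the second term of \eqref{old}, which is the larger one when $p(d-3)>2d$. It removes the logarithm for $d_\mu$. For $p=1$ it raises the exponent from $1/(d+2)$ to $2/(d+4)$.

To estimate $L(\tau)$, compute $\hat G$ from the first $\lfloor n/2\rfloor$ observations and let $\PP_n'$ be the empirical measure of the others. Put
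$$\hat f_\tau=\sup\{t\in[l,u]:\PP_n'(\hat G(t))\geq1-\tau\},$$
with $\hat f_\tau=l$ if this set is empty.

\begin{theorem}\label{content}
Let $p\geq1$ and $f\in\cF_p(K,\Lambda)$. For $n$ large, with probability at least $1-Cn^{-2}$, every $\tau\in(0,1)$ with $f_\tau\in[l,u]$ satisfies
$$d_H(\hat G(\hat f_\tau),L(\tau))\leq C(\log n/n)^\rho,\qquad d_\mu(\hat G(\hat f_\tau),L(\tau))\leq Cn^{-\rho}.$$
\end{theorem}

\subsection{Optimality of the rates}

The rates in Theorems \ref{radius} and \ref{main} cannot be improved, even at a single level and with $p$ known.

\begin{theorem}\label{lower}
Let $p\geq0$, and let $K$ and $\Lambda$ be large enough in terms of $d,l,u,p$. For $n$ large, all estimators $\tilde G$ and $\tilde r$ satisfy
\begin{align*}
\sup_f\EE\,d_H(\tilde G,G(l))&\geq c(\log n/n)^\rho,\\
\sup_f\EE\,d_\mu(\tilde G,G(l))&\geq cn^{-\rho},\\
\sup_f\EE\,|1/\tilde r-1/r_0(l)|&\geq c(\log n/n)^{\max\{p-2,0\}/(2p+d)}.
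\end{align*}
The suprema are over the $f\in\cF_p(K,\Lambda)$ with nonconvex level sets.
\end{theorem}

In particular, $r_0$ cannot be estimated consistently, uniformly over the class, when $p\leq2$. The next result shows that the second term of \eqref{old} is unavoidable for hulls of sample points, however the points and the radius are chosen.

\begin{proposition}\label{hulls}
There are a $C^\infty$ density satisfying assumption (A) of \cite{rs} and $c>0$ such that, almost surely, for all sufficiently large $n$,
$$\inf_{r>0}\ \min_{\emptyset\neq S\subset\mathcal X_n}d_H(C_r(S),G(l))\geq c(\log n/n)^{2/(d+1)}.$$
\end{proposition}

\section{Data-driven selection of the geometric constant}\label{s4}

The only input of Definition \ref{est} is $K$. Let $\hat K_n$ be the least $K\leq n$ for which $\cC_n(K)$ is nonempty. If there is none, the estimators are defined arbitrarily.

\begin{theorem}\label{selectK}
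Suppose that $f\in\cS(K)$ for some $K$, and let $K_0$ be the least such integer. Then, almost surely, $\hat K_n=K_0$ eventually. Hence the estimators computed with $\hat K_n$ attain the rates of Theorems \ref{radius}, \ref{main} and \ref{content} almost surely.
\end{theorem}

So the almost sure rates, which are the kind of statement made in \eqref{old}, need no knowledge about $f$. One might hope for the same in the uniform risk bounds. In general this is impossible.

\begin{proposition}\label{noK}
Let $l=u$. No sequence of estimators $\tilde G_n$ satisfies
$$\sup_{f\in\cF_p(K,\Lambda)}\EE\,d_H(\tilde G_n,G(l))=O\big((\log n/n)^\rho\big)$$
for both $p=1$ and $p=2$ and for all $K$ and $\Lambda$.
\end{proposition}

\section{Conclusions and extensions}\label{s5}

Under the rolling condition, the minimax rates are now known up to constants for both distances and every smoothness, and one estimator attains them all. The shape condition improves on the plug-in exponent $p/(2p+d)$ exactly when $p<2$.

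The estimator is a theoretical construction. It selects a density from an infinite-dimensional class, and we have no efficient algorithm for it. In this respect the hull of \cite{rs} keeps an advantage. We have not studied sharp constants or the case $d=1$. We do not know whether Proposition \ref{noK} remains true when $l<u$.

\section{Proofs}\label{s6}

\noindent\textbf{Proof of Proposition \ref{cover}:}

Each $A\in\cA_\iota$ has probability at most $KV_\iota$. By Bernstein's inequality (A.1), $f$ violates the constraint for $A$ with probability at most $2e^{-H_\iota}=(n^2I_n|\cA_\iota|)^{-1}$. Sum over $A$ and $\iota$.\qed

\medskip\noindent\textbf{Proof of Proposition \ref{crude}:}

We may assume $\eta\leq1/K$. Suppose that $x\in G_f(t)$ and $d(x,G_g(t))>\eta$. Moving along the inner normal if necessary, we find $x'$ with $|x'-x|\leq\eta/2$ and $s_{G_f(t)}(x')\geq\eta/2$. By \eqref{margin}, $f-g\geq\eta/(4K)$ almost everywhere on $B_{\eta/4}(x')$.

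This ball contains a dyadic cube whose side depends only on $\eta$ and $d$. The integral of $f-g$ over that cube is at most $2\sigma_\iota=O(\sqrt{\log n/n})$, which is a contradiction for $n\geq n_0$. Exchanging $f$ and $g$, we get $d_H(G_f(t),G_g(t))\leq\eta$. The same argument with outer normals applies to the complements. Adding the two bounds gives the claim.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{main}:}

We prove this theorem first because Theorem \ref{radius} depends on it. Assume that $f\in\cC_n(K)$. The rest of the argument is deterministic, and no constant depends on $t$. Write $g=\hat f$ and $\phi=f-g$. Then
\begin{equation}\label{close}
\Big|\int_A\phi\Big|\leq2\sigma_\iota\qquad\text{for all }A\in\cA_\iota.
\end{equation}

Fix $t$. By Proposition \ref{crude}, Lemma \ref{B2} applies to $G_f(t)$ and $G_g(t)$ for $n$ large. In each of its charts $Z$, with base $W$, the two sets are subgraphs of functions $\gamma_f$ and $\gamma_g$. Put $\Delta=\gamma_f-\gamma_g$. The charts cover both boundaries and the symmetric difference, so
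\begin{equation}\label{reduce}
d_H(G_f(t),G_g(t))\leq\max_Z\sup_W|\Delta|,\qquad d_\mu(G_f(t),G_g(t))\leq\sum_Z\int_W|\Delta|.
\end{equation}
By \eqref{margin} and Lemma \ref{B2}, almost everywhere in $Z$,
\begin{equation}\label{vert}
\operatorname{sgn}(\gamma_f(y)-z)\,(f(y,z)-t)\geq c\,|\gamma_f(y)-z|,
\end{equation}
and likewise for $g$. On an open set where $f$ is continuous, \eqref{vert} holds everywhere and $f=t$ on the graph of $\gamma_f$.

Let $\epsilon$ be either $(\log n/n)^\rho$ or $n^{-\rho}$. Let $w$ be the largest power of two not exceeding $\epsilon^{1/(p\vee2)}$. If $p\leq1$, let $h=w^2$. Otherwise let $h$ be the largest power of two not exceeding $\epsilon^{1/p}$. Then $w^2\leq h\leq w$, with $h=w$ for $p\geq2$, and by \eqref{rho}
\begin{equation}\label{balance}
\epsilon^2w^{d-1}h\geq c\,\epsilon^{1/\rho}.
\end{equation}

The proof is carried out first for $p\leq1$, where the next lemma is not used. When $p>1$ we may therefore use its outcome, namely $|\Delta|\leq C(\log n/n)^{2/(d+5)}$. In particular, every point of $\partial G_f(t)$ is then within $\lambda_n/2$ of $\partial G_g(t)$.

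\begin{lemma}\label{poly}
Let $p>1$ and $k=\lceil p\rceil+1$, and fix a constant $C_0$. For $n$ large and $x_0\in\partial G_f(t)$, both $f$ and $g$ are continuous on $B=B_{C_0h}(x_0)$. There is a polynomial $\Pi$ of degree at most $k$ such that $|\phi-\Pi|\leq Ch^p$ on $B$. If $p>2$, then $f,g\in C^2(B)$ and $|\partial^\alpha(\phi-\Pi)|\leq Ch^{p-2}$ on $B$ for $|\alpha|\leq2$.
\end{lemma}

\begin{proof}
For $n$ large, $\|f\|_{p,\lambda_n}\leq\Lambda$ and $J_n(g)\leq2J_n(f)$. So there is $\hat q>1$ with
\begin{equation}\label{sel}
1\leq\|g\|_{\hat q,\lambda_n}\leq3\Lambda n^{v},\qquad v=\frac{2(\hat q-p)}{(2p+d)(2\hat q+d)}.
\end{equation}
Let $q=\min\{\hat q,p+2\}$. Since $\rho/p\geq1/(2p+d)$, we have $n^{-1}\leq h\leq n^{-1/(2(2p+d))}$ for $n$ large.

If $\hat q\geq p$, then $v\leq(q-p)/(2(2p+d))$, because $2\hat q+d\geq\max\{4,2(\hat q-p)\}$. Hence $n^v\leq h^{p-q}$.

If $\hat q<p$, then $q=\hat q$ and $v\leq-2(p-q)/(2p+d)^2$. The two inequalities in \eqref{sel} force $n^{p-q}\leq C$, so $h^q\leq Ch^p$.

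In both cases
$$\|g\|_{q,\lambda_n}\,h^q\leq Ch^p,\qquad q\geq p-C/\log n.$$
In particular $q>2$ for $n$ large if $p>2$. The ball $B$ lies in $B_{\lambda_n}(x_0)$, and also in $B_{\lambda_n}(b)$ for some $b\in\partial G_g(t)$. Let $\Pi$ be the difference of the Taylor polynomials at $x_0$ of $f$, of degree $\lceil p\rceil-1$, and of $g$, of degree $\lceil q\rceil-1$. Taylor's formula gives the bounds.
\end{proof}

We now choose a power of two $N\geq4$, as specified in the next proof. We take an integer $M\geq\max\{M_0+2,N,\lceil p\rceil+2\}$, where $M_0$ is the constant of Lemma \ref{B2}. Let $R\subset W$ be a dyadic cube of side at least $Nw$. Let $\iota$ be the index given by the frame of the chart and $(R,M,w,h)$. Choose $\gamma^\pm\in\mathcal N(R,M,w)$ within $w^2$ of $\gamma_f\pm2w^2$, so that
$$w^2\leq\gamma_f-\gamma^-\leq3w^2,\qquad w^2\leq\gamma^+-\gamma_f\leq3w^2\qquad\text{on }R.$$
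Write $\bar\phi(T)$ for the mean of $\phi$ over a cell $T$.

\begin{lemma}\label{local}
Let $Q^*\subset R$ be a dyadic cube of side $Nw$. Let $\Phi(Q^*)$ be the maximum of $|\bar\phi(T(\gamma^\pm,Q,i))|$ over both signs, all $Q\subset Q^*$ and all $i$. Then, for $n$ large,
$$\sup_{Q^*}|\Delta|\leq C(\epsilon+\Phi(Q^*)).$$
\end{lemma}

\begin{proof}
\underline{Case 1: $p\leq2$.} Take $N=4$. On $Q^*$ the function $\Delta$ is within $Cw^2$ of an affine function. On one of the corner subcubes $Q$ of side $w$, this affine function has constant sign and at least half of its maximal modulus on $Q^*$. Thus, with $\delta=\frac12\sup_{Q^*}|\Delta|-Cw^2$, either $\Delta\geq\delta+4w^2$ on $Q$ or $-\Delta\geq\delta+4w^2$ on $Q$. Since $w^2\leq\epsilon$, we may assume $\delta>0$, and it suffices to show that $\delta\leq C(\epsilon+\Phi(Q^*))$.

In the first alternative, let $y\in Q$ and $\gamma^-(y)-w^2\leq z\leq\gamma^-(y)$. Then $\gamma_g(y)+\delta\leq z<\gamma_f(y)$. By \eqref{vert}, $\phi\geq c\delta$ almost everywhere on this strip. In the second alternative, $\phi\leq-c\delta$ on the strip $\gamma^+(y)\leq z\leq\gamma^+(y)+w^2$, for the same reason.

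If $p\leq1$, these strips are the cells $T(\gamma^-,Q,-1)$ and $T(\gamma^+,Q,0)$ up to null sets. Hence $c\delta\leq\Phi(Q^*)$.

If $1<p\leq2$, let $\gamma$ be $\gamma^-$ in the first alternative and $\gamma^+$ in the second. By continuity, $\phi(y,\gamma(y))$ has constant sign and modulus at least $c\delta$ for $y\in Q$. A polynomial in one variable of degree at most $k$ with zero integral over $k+1$ disjoint intervals has $k+1$ zeros, so it vanishes. Hence there are numbers $\beta_0,\dots,\beta_k$, depending only on $k$, such that $\Pi(0)=\sum_i\beta_i\int_i^{i+1}\Pi$ for all such polynomials. Apply this on vertical lines and use Lemma \ref{poly} at $(y,\gamma_f(y))$. We obtain
$$\Big|\phi(y,\gamma(y))-\sum_{i=0}^k\frac{\beta_i}{h}\int_{ih}^{(i+1)h}\phi(y,\gamma(y)+z)\,dz\Big|\leq Ch^p\leq C\epsilon.$$
Averaging over $y\in Q$ gives $c\delta\leq C(\epsilon+\Phi(Q^*))$.

\underline{Case 2: $p>2$.} Here $h=w$. Let $x_0$ be the point of the graph of $\gamma_f$ above the centre of $Q^*$. Let $E$ be the union of the cells $T(\gamma^-,Q,i)$ with $Q\subset Q^*$ and $-N\leq i<N$. The function $\gamma_f$ is $M_0$-Lipschitz and $|\gamma^--\gamma_f|\leq w$. So $E$ contains the graph of $\gamma_f$ over $Q^*$, each cell has diameter at most $C_1w$, and
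$$B_{c_1Nw}(x_0)\subset E\subset B:=B_{C_1Nw}(x_0),$$
where $c_1$ and $C_1$ depend only on $M_0$ and $d$. By scaling and the equivalence of norms on polynomials of degree at most $k$,
\begin{equation}\label{markov}
\sup_B|\partial^\alpha\Pi|\leq C_2(Nw)^{-|\alpha|}\sup_E|\Pi|,\qquad|\alpha|\leq2,
\end{equation}
with $C_2$ independent of $N$. Take $N\geq2\sqrt d\,C_1C_2$. Then the oscillation of $\Pi$ on each cell is at most $\frac12\sup_E|\Pi|$, and so $\sup_E|\Pi|\leq2\max_{T\subset E}|\bar\Pi(T)|$. For the polynomial of Lemma \ref{poly} this yields
\begin{equation}\label{supE}
\sup_E|\Pi|+\sup_E|\phi|\leq C(\epsilon+\Phi(Q^*)).
\end{equation}
At $(y,\gamma_f(y))$ we have $f=t$, and $|g-t|\geq c|\Delta(y)|$ by \eqref{vert}. The claim follows.
\end{proof}

We can now finish the proof. Let $m=(\operatorname{side}(R)/w)^{d-1}$. For each of $\gamma^\pm$, apply \eqref{close} to the union of the cells with $\bar\phi(T)>0$ and to the union of the remaining cells. This gives $\sum_T|\int_T\phi|\leq4\sigma_\iota$. Every cell has volume $w^{d-1}h$, the cube $R$ contains $m/N^{d-1}$ cubes $Q^*$, and $V_\iota=2Mmw^{d-1}h$. Therefore
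\begin{equation}\label{avg}
\frac{N^{d-1}}{m}\sum_{Q^*\subset R}\Phi(Q^*)\leq C\frac{\sigma_\iota}{V_\iota}\leq C\Big(\sqrt{\frac{H_\iota}{nV_\iota}}+\frac{H_\iota}{nV_\iota}\Big).
\end{equation}
By (A.2), $H_\iota\leq C(m+\log n)$. Together with \eqref{balance}, this gives
\begin{equation}\label{noise}
\frac{H_\iota}{nV_\iota}\leq C\epsilon^2\,\frac{1+m^{-1}\log n}{n\epsilon^{1/\rho}}.
\end{equation}

For the Hausdorff distance, take $\epsilon=(\log n/n)^\rho$ and $R=Q^*$, for each $Q^*\subset W$ in turn. The right side of \eqref{noise} is at most $C\epsilon^2$, so $\Phi(Q^*)\leq C\epsilon$. By Lemma \ref{local}, $\sup_W|\Delta|\leq C\epsilon$.

For the distance in measure, take $\epsilon=n^{-\rho}$ and let $R$ be one of the cubes of side $a$ that make up $W$. Since $d\geq2$, we have $m=(a/w)^{d-1}\geq\log n$ for $n$ large. So the right side of \eqref{noise} is again at most $C\epsilon^2$. Lemma \ref{local} and \eqref{avg} give $\int_R|\Delta|\leq C\epsilon$.

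Both assertions now follow from \eqref{reduce} and Proposition \ref{cover}.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{radius}:}

Keep the notation of Case 2 above, with $\epsilon=(\log n/n)^\rho$ and $R=Q^*$. We have shown that $\Phi(Q^*)$ and $|\Delta|$ are at most $Ch^p$. Thus $E$ contains the graphs of both $\gamma_f$ and $\gamma_g$ over $Q^*$. By \eqref{supE}, \eqref{markov} and Lemma \ref{poly}, $|\partial^\alpha\phi|\leq Ch^{p-2}$ on $E$ for $|\alpha|\leq2$. Using also the smoothness of $f$, we get, for $y\in W$ and $1\leq|\alpha|\leq2$,
$$|\partial^\alpha f(y,\gamma_f(y))-\partial^\alpha g(y,\gamma_g(y))|\leq C|\Delta(y)|^{\min\{1,p-2\}}+Ch^{p-2}\leq Ch^{p-2}.$$
These derivatives are bounded. By \eqref{vert}, $|\partial_zf|\geq c$ and $|\partial_zg|\geq c$ on the respective graphs. Differentiating $f(y,\gamma_f(y))=t=g(y,\gamma_g(y))$ twice therefore gives
\begin{equation}\label{c2}
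|\Delta|+|\nabla\Delta|+|\nabla^2\Delta|\leq Ch^{p-2}\qquad\text{on }W.
\end{equation}

By Lemma \ref{B1}, it suffices to match each pair $x\neq x'$ on one boundary with a pair on the other boundary so that the quotient in \eqref{federer} changes by at most $Ch^{p-2}$.

If $|x-x'|<a$, both points lie in one chart, say above $y$ and $y'$ on the graph of $\gamma\in\{\gamma_f,\gamma_g\}$. The quotient equals
$$\frac{2\,[\gamma(y')-\gamma(y)-\nabla\gamma(y)\cdot(y'-y)]\,/\,|y'-y|^2}{\sqrt{1+|\nabla\gamma(y)|^2}\ \big(1+(\gamma(y')-\gamma(y))^2/|y'-y|^2\big)}.$$
This expression is Lipschitz in $\gamma$ on bounded subsets of $C^2(W)$, uniformly in $y$ and $y'$. So the pair above $y$ and $y'$ on the other graph will do.

If $|x-x'|\geq a$, move each point vertically, in a chart containing it, to the other boundary. By \eqref{c2}, the points and their normals change by at most $Ch^{p-2}$, while the denominator stays bounded below. This settles the second case.

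Finally, $h\leq(\log n/n)^{1/(2p+d)}$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{content}:}

Put $\pi(t)=\int_{G(t)}f$ and let $l\leq t<t'\leq u$. The density is Lipschitz near $\partial G(t)$. So, in a chart, the points with $0<\gamma_f(y)-z<c(t'-t)$ satisfy $t\leq f<t'$. Hence
\begin{equation}\label{slope}
\pi(t)-\pi(t')\geq c(t'-t).
\end{equation}
If $t'-t<K^{-2}$, then \eqref{margin} gives $\{s_{G(t)}>K(t'-t)\}\subset G(t')\subset G(t)$. By Lemma \ref{B2} for small $t'-t$, and by boundedness otherwise,
\begin{equation}\label{lip}
d_H(G(t),G(t'))+d_\mu(G(t),G(t'))\leq C(t'-t).
\end{equation}

Given the first half of the sample, the sets $\hat G(t)$ form a fixed nested family. By (A.3), Theorem \ref{main} and $\rho<1/2$, with probability at least $1-Cn^{-2}$,
$$\sup_{t\in[l,u]}|\PP_n'(\hat G(t))-\pi(t)|\leq C\sqrt{\log n/n}+Cn^{-\rho}\leq Cn^{-\rho}.$$
By \eqref{slope} and the definition of $f_\tau$, we have $\pi(t)\geq1-\tau+c(f_\tau-t)$ for $l\leq t\leq f_\tau$, and $\pi(t)\leq1-\tau-c(t-f_\tau)$ for $f_\tau<t\leq u$. It follows that $|\hat f_\tau-f_\tau|\leq Cn^{-\rho}$. Now combine \eqref{lip} with Theorem \ref{main} at the level $\hat f_\tau$.\qed

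\medskip\noindent\textbf{Proof of Theorem \ref{lower}:}

\underline{Step 1: construction.} Take a nonnegative unimodal $F\in C_c^\infty((0,\infty))$ with $\max F>u$ and with $F'\neq0$ wherever $0<F<\max F$. We also require that $F$ be affine, with slope $m_0>0$, near the smallest solution $a_0$ of $F=l$. After a dilation, $f_0(x)=F(|x|)$ is a density. Its level sets are spherical shells, and $r_0(G_{f_0}(l))=a_0$. We use coordinates $x=(a_0+z)\omega$ with $|\omega|=1$.

Fix smooth functions $\beta$ on $[0,\infty)$ and $\chi$ on $\R$, with values in $[0,1]$, such that $\beta(v)=1-v$ on $[0,1/2]$, $\beta=0$ on $[1,\infty)$, $\chi=1$ on $[-1/2,1/2]$, and $\chi=0$ outside $[-1,1]$. For small $w$, choose unit vectors $\omega_j,\omega_j'$, $j=1,\dots,m$, at mutual distances at least $3w$, with $m\geq cw^{-(d-1)}$. Put
$$\psi_j(\omega)=\beta(|\omega-\omega_j|^2/w^2)-\beta(|\omega-\omega_j'|^2/w^2).$$
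These functions have disjoint supports and zero integral over the sphere.

Let $\epsilon$ be $(\log n/n)^\rho$ or $n^{-\rho}$. Put $w=\epsilon^{1/(p\vee2)}$, $h=\epsilon^{1/(p\vee1)}$ and $\delta=\theta\epsilon$, where $\theta$ is a small constant. For $e\in\{0,1\}^m$ define
$$f_e=f_0+\sum_je_j\xi_j,\qquad\xi_j=\delta\,\psi_j(\omega)\chi(z/h).$$
These are densities, and
\begin{equation}\label{chi}
\int\xi_j^2/f_e\leq C\delta^2w^{d-1}h=C\theta^2\epsilon^{1/\rho}.
\end{equation}

Since $h\leq w$, the perturbation has $C^{p\vee1}$ norm at most $C\delta h^{-(p\vee1)}=C\theta$. In the layer $|z|\leq h$ we have $\partial_zf_e\geq m_0/2$ for small $\theta$. So the inner boundary of each $G_{f_e}(t)$ is a radial graph $z=\gamma(\omega)$. Implicit differentiation gives
$$|\nabla\gamma|\leq C\delta/w,\qquad|\nabla^2\gamma|\leq C\delta w^{-2}(1+\delta/h)^2\leq C\theta.$$
The outer boundary is unchanged. Hence $|\nu(x)\cdot(x'-x)|\leq C|x'-x|^2$ for all boundary points $x,x'$, and the level sets are regular with a fixed radius. They are nonconvex. The lower bound on the radial derivative near the boundaries gives \eqref{margin}. Thus $f_e\in\cF_p(K,\Lambda)$ when $K$ and $\Lambda$ are large. At the level $l$, the inner boundary is exactly
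$$z=-(\delta/m_0)\sum_je_j\psi_j(\omega).$$

\underline{Step 2: Hausdorff distance and radius.} Take $\epsilon=(\log n/n)^\rho$ and $f_j=f_0+\xi_j$. Looking in the direction $\omega_j$, we see that $d_H(G_{f_j}(l),G_{f_0}(l))\geq\delta/m_0$. In the direction $\omega_j'$, the inner boundary has principal curvatures $\varrho^{-1}+2\delta/(m_0w^2\varrho^2)$, where $\varrho=a_0+\delta/m_0$. By Lemma \ref{B1},
$$1/r_0(G_{f_j}(l))\geq1/a_0+c\delta/w^2.$$
Note that $\delta/w^2=\theta(\log n/n)^{\max\{p-2,0\}/(2p+d)}$.

The $\xi_j$ have disjoint supports and zero integrals. By \eqref{chi}, the $\chi^2$-divergence of the uniform mixture of the laws $f_j^{\otimes n}$ from $f_0^{\otimes n}$ is at most $m^{-1}\exp(C\theta^2\log n)$. This tends to zero for small $\theta$, because $m$ grows like a power of $n$. So, for every test of $f_0$ against $\{f_1,\dots,f_m\}$ and $n$ large, some error probability is at least $1/3$. An estimator whose error is less than half of the separations found above identifies the correct hypothesis. This proves the first and third bounds.

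\underline{Step 3: distance in measure.} Take $\epsilon=n^{-\rho}$. In the cone over the support of $\psi_j$, the set $G_{f_e}(l)$ depends only on $e_j$, and its two versions differ by a set of measure at least $c\delta w^{d-1}$. Let $\tilde e_j$ label the version that is closer to $\tilde G$ in this cone. Then
$$d_\mu(\tilde G,G_{f_e}(l))\geq c\delta w^{d-1}\#\{j:\tilde e_j\neq e_j\}.$$
By \eqref{chi}, the laws $f_e^{\otimes n}$ of neighbouring $e$ have bounded $\chi^2$-divergence. Assouad's lemma (A.4) bounds the maximal risk from below by $c\delta w^{d-1}m\geq cn^{-\rho}$.\qed

\medskip\noindent\textbf{Proof of Proposition \ref{hulls}:}

Use the density $f_0$ above, and let $b_0$ be the outer radius of $G_{f_0}(l)$. Put $\epsilon=\theta(\log n/n)^{2/(d+1)}$. For every $r$, the hull $C_r(S)$ contains $S$ and is contained in the convex hull of $S$. Hence, if $d_H(C_r(S),G_{f_0}(l))\leq\epsilon$, then $S$ meets every cap
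$$\{x:|x|\leq b_0+\epsilon,\ \omega\cdot x\geq b_0-\epsilon\},\qquad|\omega|=1.$$
There are $m\geq c\epsilon^{-(d-1)/2}$ disjoint caps of this form, each of probability at most $C\epsilon^{(d+1)/2}$. Each is free of sample points with probability at least $n^{-v}$, where $v=C\theta^{(d+1)/2}$. By (A.5), all of them are occupied with probability at most $\exp(-mn^{-v})$. For small $\theta$ this is summable in $n$, and the Borel--Cantelli lemma applies.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{selectK}:}

Almost surely $f\in\cC_n(K_0)$ eventually, and then $\hat K_n\leq K_0$. On this event, suppose that for some $K<K_0$ there are $g_n\in\cC_n(K)\subset\cC_n(K_0)$ along a subsequence.

The integrals of $g_n-f$ over each dyadic cube of side at most one tend to zero, and $0\leq g_n\leq K$. So $g_n\to f$ in the weak-$*$ topology of $L^\infty$, and $f\leq K$ almost everywhere. By Proposition \ref{crude}, $s_{G_{g_n}(t)}\to s_{G_f(t)}$ uniformly. Therefore \eqref{margin} and the inclusion in $B_K[0]$ pass to the limit with the constant $K$.

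So does regularity. Each $b\in\partial G_f(t)$ is a limit of points $b_n\in\partial G_{g_n}(t)$. Along a further subsequence their normals converge to some $\nu$, and then $s_{G_f(t)}(b\mp\nu/K)=\pm1/K$.

Thus $f\in\cS(K)$, which contradicts the choice of $K_0$. The last assertion follows because $f\in\cF_p(K,\Lambda)$ implies $f\in\cF_p(K_0,\Lambda)$.\qed

\medskip\noindent\textbf{Proof of Proposition \ref{noK}:}

The argument is a constrained risk inequality in the manner of \cite{bl}. Suppose that $\tilde G_n$ exists. Fix $D>1$ and a constant $\kappa\geq1$ to be chosen later. Put
$$\delta=D(\log n/n)^{2/(d+5)},\qquad w=\sqrt{\delta/\kappa}.$$
With the notation of the proof of Theorem \ref{lower}, define the densities
$$g_1=f_0+\delta\psi_1(\omega)\chi(z/w),\qquad g_2=g_1-\delta\psi_1(\omega)\chi(m_0z/(4\delta)).$$
The $C^2$ norm of $g_1-f_0$ is $O(\kappa)$ and its gradient tends to zero. As in Step 1 of that proof, for $n$ large $g_1$ belongs to a class $\cF_2(K,\Lambda)$ whose constants depend on $\kappa$.

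For $n$ large, $g_2-f_0$ vanishes when $|z|\leq2\delta/m_0$ and has modulus at most $\delta$. So $|g_2-f_0|\leq m_0|z|/2$. Hence $G_{g_2}(l)=G_{f_0}(l)$ and \eqref{margin} holds. The gradient of $g_2$ is bounded by a constant that is independent of $D$ and $\kappa$. Since $l=u$, it follows that $g_2$ belongs to a class $\cF_1(K,\Lambda)$ that does not depend on $D$ or $\kappa$.

The two level sets are at Hausdorff distance at least $\delta/m_0$. Let $\Omega_n$ be the event $\{d_H(\tilde G_n,G_{g_1}(l))\geq\delta/(2m_0)\}$, and let $v=\frac2{d+4}-\frac2{d+5}$. By the hypothesis for $p=2$ and Markov's inequality, $\PP_{g_1}(\Omega_n)=O((\log n/n)^v)$. Moreover,
$$n\int\frac{(g_2-g_1)^2}{g_1}\leq Cn\delta^3w^{d-1}=CD^{(d+5)/2}\kappa^{-(d-1)/2}\log n,$$
where $C$ depends only on $f_0$, $\beta$, $\chi$ and $d$. Choose $\kappa$ so that this is at most $(v/2)\log n$. By the Cauchy--Schwarz inequality,
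$$\PP_{g_2}(\Omega_n)^2\leq n^{v/2}\,\PP_{g_1}(\Omega_n)\longrightarrow0.$$
Outside $\Omega_n$, the error under $g_2$ is at least $\delta/(2m_0)$. So the risk under $g_2$ is eventually at least $D(\log n/n)^{2/(d+5)}/(4m_0)$. Since $D$ is arbitrary, this contradicts the hypothesis for $p=1$.\qed

\appendix
\section{Classical results}

\begin{description}
\item[(A.1)] \emph{Bernstein's inequality} \cite{gn}. If $\PP(X_1\in A)\leq v$, then $|\PP_n(A)-\PP(X_1\in A)|\leq\sqrt{2vH/n}+H/n$ with probability at least $1-2e^{-H}$.

\item[(A.2)] \emph{Kolmogorov--Tikhomirov bound} \cite[Theorem 2.7.1]{vw}. A bounded set of functions with Lipschitz gradient on $[0,1]^{d-1}$ has $\delta$-entropy $O(\delta^{-(d-1)/2})$ in sup norm. Consequently,
$$\log|\mathcal N(R,M,w)|\leq C_{d,M}\big((\operatorname{side}(R)/w)^{d-1}+\log(2/w)\big).$$
To see this, approximate the affine part of $\gamma$ on a grid. Then rescale $R$ to the unit cube and divide the remainder by $\operatorname{side}(R)^2$.

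\item[(A.3)] \emph{Vapnik--Chervonenkis inequality} \cite{gn,vw}. For a nested family of sets, $\sup_A|\PP_n(A)-\PP(X_1\in A)|\leq C\sqrt{\log n/n}$ with probability at least $1-n^{-2}$, where $C$ is absolute.

\item[(A.4)] \emph{Assouad's lemma} \cite[Theorem 2.12]{tsy2}. Consider laws indexed by $e\in\{0,1\}^m$ whose $\chi^2$-divergence is at most $v$ whenever the indices differ in one coordinate. Then every estimator of $e$ has maximal expected Hamming loss at least $me^{-v}/4$.

\item[(A.5)] \emph{Mallows' inequality} \cite{mal}. Multinomial counts $N_j$ satisfy $\PP(N_j\geq n_j\text{ for all }j)\leq\prod_j\PP(N_j\geq n_j)$.
\end{description}

\section{Auxiliary geometric results}

Both lemmas are variants of standard facts on sets of positive reach. In particular, the first is a form of \cite[Theorem 4.18]{fed}.

\begin{lemma}\label{B1}
If $A$ is regular with some radius, then
\begin{equation}\label{federer}
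\frac1{r_0(A)}=\max\Big\{0,\ \sup_{x\neq x'\in\partial A}\frac{2\,\nu_A(x)\cdot(x'-x)}{|x'-x|^2}\Big\},
\end{equation}
and $A$ is $r$-convex for every finite $r\leq r_0(A)$.
\end{lemma}

\begin{proof}
We claim that $A$ is $r$-convex if and only if $B_r(x+r\nu_A(x))$ misses $A$ for every $x\in\partial A$.

Suppose that $A$ is $r$-convex. Points of $A^c$ tending to $x$ lie in open balls of radius $r$ that miss $A$. A limit of these balls misses $A$ and has $x$ on its boundary. It is disjoint from the inner ball at $x$, so its centre is $x+r\nu_A(x)$.

Conversely, let $v\notin A$ have nearest point $x\in A$. Then $v=x+|v-x|\nu_A(x)$. If $|v-x|\geq r$, the ball $B_r(v)$ misses $A$. Otherwise $v\in B_r(x+r\nu_A(x))$. This proves the claim.

The ball $B_r(x+r\nu_A(x))$ is connected and meets $A^c$. So it misses $A$ if and only if it misses $\partial A$. This means that $2\nu_A(x)\cdot(x'-x)\leq|x'-x|^2/r$ for all $x'\in\partial A$.
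\end{proof}

\begin{lemma}\label{B2}
There are constants $\eta,M_0,C$ and a power of two $a\leq1$, depending only on $K$ and $d$, with the following property. Let $A,A'\subset B_K[0]$ be $(1/K)$-regular, with $\|s_A-s_{A'}\|_\infty\leq\eta$. Then there are at most $C$ \emph{charts} $Z=W\times I$, each in its own frame, such that:
\begin{enumerate}
\item $W$ is a cube made of $5^{d-1}$ dyadic cubes of side $a$, and $I$ is an interval.
\item If $|s_A(x)|\leq\eta$, then $B_a(x)$ lies in one of the charts. This applies to all points of $\partial A\cup\partial A'\cup(A\triangle A')$.
\item $A\cap Z=\{(y,z)\in Z:z\leq\gamma(y)\}$, where $\gamma$ takes values in the middle half of $I$, and $|\gamma|$, $|\nabla\gamma|$ and the Lipschitz constant of $\nabla\gamma$ are at most $M_0$. On $Z$,
$$|z-\gamma(y)|/(2\sqrt d)\leq|s_A(y,z)|\leq1/(2K).$$
The same holds for $A'$, with its own function.
\end{enumerate}
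\end{lemma}

\begin{proof}
Write $r=1/K$ and $s=s_A$. Let $|s(x)|\leq r/2$, let $b$ be a nearest boundary point, and let $\nu=\nu_A(b)$. Then $x=b-s(x)\nu$. Comparison with the two balls at $b$ gives
$$r-|x'-b+r\nu|\leq s(x')\leq|x'-b-r\nu|-r\qquad\text{for all }x',$$
with equalities at $x'=x$. Using $|v+e|\leq|v|+v\cdot e/|v|+|e|^2/(2|v|)$, we obtain
\begin{equation}\label{taylor}
|s(x+e)-s(x)+\nu\cdot e|\leq K|e|^2\qquad\text{for all }e.
\end{equation}
So $\nabla s(x)=-\nu$ is a unit vector. For $x,x'$ in the tube $\{|s|\leq r/2\}$, expand $s(x'+e)$ at $x$ and at $x'$, and expand $s(x')$ at $x$, with $|e|=|x-x'|$. This gives $|\nabla s(x)-\nabla s(x')|\leq6K|x-x'|$. Applying \eqref{taylor} to both sets with $|e|=\sqrt\eta$ gives $|\nabla s_A-\nabla s_{A'}|\leq2(1+K)\sqrt\eta$ on the intersection of the two tubes.

Let $x_0=(y_0,z_0)\in\partial A$, in a frame where $\partial_zs_A(x_0)\leq-1/\sqrt d$. Let $W$ consist of the dyadic cube of side $a$ that contains $y_0$ and two layers of its neighbours. Let $I=[z_0-a',z_0+a']$, with $2a\leq a'$.

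If $a'$ and $\eta$ are small, both signed distances have modulus at most $r/2$ on $Z$, and their $z$-derivatives are at most $-1/(2\sqrt d)$. If moreover $3a\sqrt d+\eta\leq a'/(4\sqrt d)$, each of them has exactly one zero on every vertical segment of $Z$, at distance at most $a'/2$ from $z_0$. The implicit function theorem gives $\nabla\gamma=-\nabla_ys/\partial_zs$, which is bounded and Lipschitz. This proves 3.

Finally, take $\eta\leq a/2$ and let $x_0$ range over a maximal $(a/2)$-separated subset of $\partial A$. This subset lies in $B_K[0]$, so it has boundedly many points. Each chart contains $B_{2a}(x_0)$, which gives 2.
\end{proof}

\end{document}
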